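\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{{\bf F}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Kl}{{\rm Kl}}
\newcommand{\ord}{{\rm ord}\,}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Sk}{\mathfrak S_k}
\begin{document}

\title{Slopes of Unit Root $L$-functions of Kloosterman Sheaves\\ of $p$-power Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The unit root $L$-functions of the rank $n$ Kloosterman sheaf ${\rm Kl}_n$ in characteristic $p$ are $p$-adic meromorphic by a theorem of Wan. He asked for the slopes of their zeros and poles (the $p$-adic Riemann hypothesis) and for their degree function. We answer both questions when $n$ is a power of $p$ and the weight is prime to $p$. All slopes are integers, and the slope $s$ part has degree $1$, $-1$ or $0$ according as $s$ is congruent modulo $n$ to $0$, to $1$, or to neither. This was known for $n=p=2$. We also prove that all slopes are integers, for every rank, characteristic and weight, after a twist by an Artin--Schreier sheaf.
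\end{abstract}

\bigskip
\centerline{\bf 0. Introduction}
\bigskip

Fix a prime $p$ and an integer $n\geq 2$. Let $K={\bf Q}_p(\zeta_p)$, with valuation normalized by $\ord p=1$, and let $\psi:\F_p\to K^\ast$ be a nontrivial character. For $q=p^m$ put $\psi_q=\psi\circ\Tr_{\F_q/\F_p}$. The Kloosterman sums
$$\Kl_n(\F_q,y)=\sum_{x_i\in\F_q^\ast,\;x_1\cdots x_n=y}\psi_q(x_1+\cdots+x_n)\qquad(y\in\F_q^\ast)$$
are, up to sign, the Frobenius traces of Deligne's lisse sheaf $\Kl_n$ of rank $n$ on ${\bf G}_{m,\F_p}$ ([SGA $4\frac12$] [Sommes trig.] \S7). Its Frobenius eigenvalues $\alpha_i=\alpha_i(q,y)$ satisfy
$$(-1)^{n-1}\Kl_n(\F_{q^\mu},y)=\alpha_0^\mu+\cdots+\alpha_{n-1}^\mu\qquad(\mu\geq1).\eqno(1)$$
They can be numbered so that $\alpha_i=q^i\rho_i$, with $\rho_i=\rho_i(q,y)$ a principal unit of $K$. This is due to Sperber [Sp] for large $p$ and to Adolphson and Sperber [AS2] for all $p$; see also [ASZ] \S1.

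For $\kappa=(\kappa_0,\ldots,\kappa_{n-1})\in\Z_p^n$ put $|\kappa|=\sum\kappa_i$ and $\rho^\kappa=\prod\rho_i^{\kappa_i}$. For $c\in\F_p$, consider the $L$-function
$$L_c(\kappa,T)=\exp\Bigl(\sum_{m\geq1}\frac{T^m}{m}\sum_{y\in\F_{p^m}^\ast}\psi_{p^m}(cy)\,\rho(p^m,y)^\kappa\Bigr).\eqno(2)$$
For $c=0$ and $\kappa=(k,0,\ldots,0)$, this is Dwork's $k$-th unit root zeta function of the Kloosterman family, denoted by $L(U_{n-1}^{\otimes k},T)$ in [W2]. Putting $k$ in the other positions gives the $L$-functions of the higher slope parts. Wan [W2] proved Dwork's conjecture that these functions are $p$-adic meromorphic.

\bigskip
\noindent{\bf Definition 0.1.} Let $L(T)=\prod_i(1-\beta_iT)/\prod_j(1-\beta'_jT)$ be a $p$-adic meromorphic function, written in lowest terms. The numbers $\ord\beta_i$ and $\ord\beta'_j$ are the {\it slopes} of its zeros and poles. Let $d_s$ be the number of zeros of slope $s$ minus the number of poles of slope $s$. We call $s\mapsto d_s$ the {\it degree function} and $\sum_s d_sz^s$ the {\it slope series} of $L(T)$.

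\bigskip
In [W2] \S1, Wan poses two problems about $L(U_{n-1}^{\otimes k},T)$. One is to understand its degree function. The other, which he calls the $p$-adic Riemann hypothesis, is to determine the possible slopes. He conjectures that they have bounded denominators when $n=2$ ([W2] Conjecture 1.3), and notes that for $n>2$ he cannot prove even an averaged form of this.

Haessig [H2] solved both problems for $n=p=2$ and $k$ odd, where the symmetric power $L$-functions are essentially Hecke polynomials for $\Gamma_1(4)$. As far as we know, this is the only case with $k\neq0$ that has been settled. For general $n$, Yang and Zhang [YZ] determined the slope zero part. Lower bounds for the Newton polygons of the finite and infinite symmetric power $L$-functions, asked for in [FW1], were obtained in [H1] and [FSY] for $n=2$, and in [HS] and [WY] for larger $n$. For the family of elliptic curves, Liu and Wan [LW] showed that a unit root $L$-function can have infinitely many poles.

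We solve both problems for infinitely many ranks in each characteristic.

\bigskip
\noindent{\bf Theorem 0.2.} Suppose $n$ is a power of $p$, and let $\kappa\in\Z_p^n$ with $|\kappa|\in\Z_p^\ast$. Then $L_0(\kappa,T)$ is $p$-adic meromorphic, and all its zeros and poles have non-negative integral slopes. For integers $s\geq0$ we have
$$d_s=\left\{\begin{array}{rl}1&\hbox{if } s\equiv0\pmod n,\\ -1&\hbox{if } s\equiv1\pmod n,\\ 0&\hbox{otherwise.}\end{array}\right.$$
In particular, $L_0(\kappa,T)$ has infinitely many zeros and infinitely many poles.

\bigskip
This covers the unit root zeta function itself ($k=1$) and its higher slope analogues. After a twist, no condition on $n$ or $\kappa$ is needed.

\bigskip
\noindent{\bf Theorem 0.3.} Suppose $c\neq0$. For every $n\geq2$ and every $\kappa\in\Z_p^n$, the function $L_c(\kappa,T)$ is $p$-adic meromorphic, all its slopes are non-negative integers, $d_0=1$, and $d_s=0$ for $s>0$. If $n=2$, its zeros and poles are simple and lie in ${\bf Q}_p(\zeta_p)$.

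\bigskip
Both theorems come from exact Newton polygons of classical $L$-functions. Let $\lambda=(\lambda_0\geq\cdots\geq\lambda_{n-1}\geq0)$ be a partition of $k\geq1$, with Schur functor $S_\lambda$ and Schur polynomial $s_\lambda$. Let $P_c(\lambda,T)$ be the $L$-function of $S_\lambda(\Kl_n)\otimes{\cal L}_\psi(cy)$ on ${\bf G}_{m,\F_p}$. It is given by (2) with $s_\lambda(\alpha_0,\ldots,\alpha_{n-1})$ in place of $\rho^\kappa$. We consider two cases, and attach an integer $e$ to each:

\medskip
(I) \ $c=0$, $n$ is a power of $p$, and $p\nmid k$. Put $e=n$.

(II) $c\neq0$. Put $e=1$.

\bigskip
\noindent{\bf Theorem 0.4.} In both cases, $P_c(\lambda,T)$ is a polynomial with slope series
$$\frac{1-z}{1-z^e}\,s_\lambda(1,z,\ldots,z^{n-1}).$$

\bigskip
In \S1 we show that the truncations of a Frobenius operator modulo $p$ are invertible. In \S2 we deduce Theorem 0.4. There, as in Fu and Wan [FW2], the $k$-th tensor power is written as one exponential sum on a torus with an action of the symmetric group $\Sk$, and the Schur functors are cut out by projectors. In \S3 we prove Theorems 0.2 and 0.3 by a variant of the limiting argument of [W2]. Symmetric powers are made explicit in \S4.

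\bigskip
\noindent{\bf Remark 0.5.} We do not prove Conjecture 1.3 of [W2] itself. For $n=2$ and $c=0$, it is left open when $p$ is odd or $k$ is even. Nor do we decide, for $n>2$, whether the zeros and poles generate a finite extension of ${\bf Q}_p$, which is the stronger form of the Riemann hypothesis considered in [H1]. Some hypothesis on $n$ is needed in case (I) of Theorem 0.4. Indeed, if $p\nmid n$ and some sum of $k$ $n$-th roots of unity vanishes in $\overline\F_p$, then by [FW1] the degree of $P_0((k),T)$ is less than $\frac1n{\rm rank}\,{\rm Sym}^k\Kl_n$.

\bigskip
\bigskip
\centerline{\bf 1. The Frobenius Operator Modulo $p$}
\bigskip

Throughout \S1 and \S2 we are in case (I) or (II). Let $M$ be the abelian group with generators $\tau$ and $\epsilon_{ij}$ $(1\leq i\leq n,\ 1\leq j\leq k)$ and relations
$$\epsilon_{1j}+\cdots+\epsilon_{nj}=\tau\qquad(1\leq j\leq k).$$
It is free with basis $\tau$, $\epsilon_{ij}$ $(i<n)$. It is the character group of the torus of $n\times k$ matrices with invertible entries whose columns all have the same product. Let $C$ be the submonoid generated by the $\epsilon_{ij}$. Each $u\in M$ has a unique expression
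$$u=r\tau+\sum b_{ij}\epsilon_{ij},\qquad r\in\Z,\quad\min_i b_{ij}=0\hbox{ for every }j,\eqno(3)$$
and $u\in C$ if and only if $r\geq0$. For $u\in C$ define the weight
$$w(u)=er+\sum b_{ij}.$$
By uniqueness, if $u\in M$ and $au\in C$ for an integer $a\geq1$, then $u\in C$ and $w(au)=aw(u)$. For non-negative integers $a_0,a_{ij}$ we have
$$w\Bigl(a_0\tau+\sum a_{ij}\epsilon_{ij}\Bigr)=ea_0+\sum a_{ij}-(n-e)\sum_j\min_ia_{ij}.\eqno(4)$$
In particular $w(u+v)\leq w(u)+w(v)$.

Let $R$ be the graded ring associated to the filtration of $\F_p[C]$ by $w$. It has basis $x^u$ $(u\in C)$, with $x^ux^v=x^{u+v}$ if $w(u+v)=w(u)+w(v)$, and $x^ux^v=0$ otherwise. Put $t=x^\tau$ and $x_{ij}=x^{\epsilon_{ij}}$. By (4),
$$R=\left\{\begin{array}{ll}
\F_p[t,x_{ij}]/(x_{1j}\cdots x_{nj}-t)_{1\leq j\leq k}&\hbox{in case (I)},\\[2pt]
\F_p[t,x_{ij}]/(x_{1j}\cdots x_{nj})_{1\leq j\leq k}&\hbox{in case (II)}.
\end{array}\right.$$
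Let $\widehat R$ be the completion of $R$ for its grading. Write $R_{\leq s}$ for the span of the monomials of weight $\leq s$, and $\widehat R_{>s}$ for the ideal of series involving only monomials of weight $>s$.

Let $E(X)=\exp(\sum_{l\geq0}X^{p^l}/p^l)\in\Z_p[[X]]$ be the Artin--Hasse series. Define $G\in\widehat R$ and two operators on $\widehat R$ by
$$G=E(ct)\prod_{i,j}E(x_{ij}),\qquad\Psi\Bigl(\sum a_ux^u\Bigr)=\sum a_{pu}x^u,\qquad N(h)=\Psi(Gh).$$

\bigskip
\noindent{\bf Proposition 1.1.} For every $s\geq0$, the map $R_{\leq s}\to\widehat R/\widehat R_{>s}$ induced by $N$ is bijective.

\bigskip
\noindent{\bf Proof.} Put $f=ct+\sum x_{ij}$, which is homogeneous of weight $1$ in both cases. For $\ell\in{\rm Hom}(M,\Z)$, let $\partial_\ell$ be the derivation $x^u\mapsto\ell(u)x^u$, and put
$$f_\ell=\partial_\ell f,\qquad g_\ell=f_\ell+f_\ell^p+f_\ell^{p^2}+\cdots.$$
Then $g_\ell$ is $f_\ell$ times a unit of $\widehat R$. Since $XE'(X)/E(X)=\sum X^{p^l}$, and since $f_\ell$ has coefficients in $\F_p$, we have
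$$\partial_\ell G=g_\ell G=(f_\ell+g_\ell^p)G.$$
We also have $\Psi\partial_\ell=0$ and $\Psi(g^ph)=g\Psi(h)$. The latter is checked on monomials, using $C\cap pM=pC$ and $w(pu)=pw(u)$. Applying $\Psi$ to $\partial_\ell(Gh)$ therefore gives
$$N(\partial_\ell h+f_\ell h)=-g_\ell N(h).\eqno(5)$$

Let $J$ be the homogeneous ideal of $R$ generated by the $f_\ell$. A linear form $\ell$ is the same as an integer matrix $(\ell(\epsilon_{ij}))$ with equal column sums, the common sum being $\ell(\tau)$. So $J$ contains
$$x_{ij}-x_{1j}\qquad\hbox{and}\qquad ct+x_{11}+\cdots+x_{1k}.$$
In case (I) we get $x_{1j}^n\equiv t\pmod J$ for each $j$. As $n$ is a power of $p$,
$$kt\equiv x_{11}^n+\cdots+x_{1k}^n=(x_{11}+\cdots+x_{1k})^n\equiv0\pmod J.$$
As $p\nmid k$, it follows that $t\in J$ and $x_{1j}^n\in J$. In case (II) we get $x_{1j}^n\equiv x_{1j}\cdots x_{nj}=0$ and $t\equiv-c^{-1}\sum_jx_{1j}$. In both cases, $R/J$ is therefore spanned by the squarefree monomials
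$$m_b=\prod_{j=1}^kx_{1j}x_{2j}\cdots x_{b_jj}\qquad(0\leq b_j\leq n-1),$$
and $m_b$ has weight $|b|=\sum b_j$. We claim that
$$N(m_b)\in(-1)^{|b|}m_b+J\widehat R+\widehat R_{>|b|}.\eqno(6)$$
The operator $\Psi$ preserves $t\widehat R$. On $\widehat R/t\widehat R=\F_p[[x_{ij}]]/(x_{1j}\cdots x_{nj})_j$, it is induced by the corresponding operator on $\F_p[[x_{ij}]]$, which acts on each variable separately. In one variable we have
$$\Psi(E(X))=1+O(X),\qquad\Psi(XE(X))=\frac{X}{(p-1)!}+O(X^2)=-X+O(X^2).$$
Hence $N(m_b)\equiv(-1)^{|b|}m_b$ modulo $t\widehat R+\widehat R_{>|b|}$. In case (I) this gives (6), since $t\in J$. In case (II) we have $\widehat R=(\widehat R/t\widehat R)[[t]]$, and the variable $t$ only contributes the further factor $\Psi(E(ct))=1+O(t)$. So (6) holds again.

Put $I_s=N(R_{\leq s})+\widehat R_{>s}$. The source and the target in the proposition have the same finite dimension, so it suffices to show $I_s=\widehat R$. This is trivial for $s=-1$. Suppose it holds for $s-1$. Given $g\in\widehat R$, choose $h\in R_{\leq s-1}$ with $N(h)-g\in\widehat R_{>s-1}$. Then $\partial_\ell h+f_\ell h\in R_{\leq s}$, and (5) shows that $g_\ell g\in I_s$. Thus $J\widehat R\subset I_s$.

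Now let $0\leq r\leq s$. An element of weight $r$ is congruent modulo $J$ to a linear combination of the $m_b$ with $|b|=r$. By (6), we get
$$\widehat R_{>r-1}\subset I_s+\widehat R_{>r}.$$
Using this for $r=0,\ldots,s$ gives $\widehat R\subset I_s+\widehat R_{>s}=I_s$, which completes the induction.

\bigskip
\bigskip
\centerline{\bf 2. The $L$-function of $S_\lambda(\Kl_n)$}
\bigskip

We use Dwork's theory with the weighted spaces of Adolphson and Sperber [AS1], and Fredholm determinants as in [Se]. There is a uniformizer $\gamma$ of $K$, a root of $\sum X^{p^l}/p^l$, such that
$$\psi_{p^m}(\bar\xi)=\prod_{l=0}^{m-1}E(\gamma\xi^{p^l})\eqno(7)$$
for all $m$ and all $\bar\xi\in\F_{p^m}$, where $\xi$ is the Teichm\"uller lift of $\bar\xi$. Let ${\cal O}$ be the ring of integers of $K$, and let $\hat c$ be the Teichm\"uller lift of $c$. Monomials with coefficients in $K$ are multiplied by the usual rule $x^ux^v=x^{u+v}$. Put
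$$F(x)=E(\gamma\hat ct)\prod_{i,j}E(\gamma x_{ij})=\sum_{u\in C}F_ux^u,$$
and $F_u=0$ for $u\notin C$. By (4), we have $\gamma^{-w(u)}F_u\in{\cal O}$, and its reduction modulo $\gamma$ is the coefficient of $x^u$ in $G$.

Let $B$ be the $K$-Banach space with orthonormal basis $\gamma^{w(u)}x^u$ $(u\in C)$. Define $\Phi(h)=\Psi(Fh)$, with $\Psi$ given by the same formula as before. The matrix of $\Phi$ is
$$\Phi_{vu}=\gamma^{(p-1)w(v)}N_{vu},\qquad N_{vu}=\gamma^{w(u)-pw(v)}F_{pv-u}.\eqno(8)$$
If $pv-u\in C$, then $w(u)+w(pv-u)\geq pw(v)$, with equality exactly when $x^ux^{pv-u}\neq0$ in $R$. So $N_{vu}\in{\cal O}$, and $(N_{vu})$ reduces modulo $\gamma$ to the matrix of the operator $N$ of \S1. In particular, row $v$ of $\Phi$ is divisible by $p^{w(v)}$, and $\Phi$ is completely continuous on $B$.

The group $\Sk$ acts on $M$ by $\sigma\epsilon_{ij}=\epsilon_{i\sigma(j)}$. It preserves $C$, $w$ and $F$, so it acts on $B$ and commutes with $\Phi$. Below, $\prod_\mu$ is taken over the cycles of $\sigma$, and $\mu$ denotes the length of the cycle. As $\sigma$ permutes our basis of $M$, we have
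$$\det(1-z\sigma,M)=(1-z)\prod_\mu(1-z^\mu)^{n-1}.\eqno(9)$$

\bigskip
\noindent{\bf Lemma 2.1.} For $q=p^m$ and $\sigma\in\Sk$, we have
$$\sum_{y\in\F_q^\ast}\psi_q(cy)\prod_\mu(\alpha_0^\mu+\cdots+\alpha_{n-1}^\mu)=-\det(1-q\sigma,M)\,\Tr(\sigma\Phi^m,B).$$

\bigskip
\noindent{\bf Proof.} We have $\Phi^m(h)=\Psi^m(F^{(m)}h)$, where $F^{(m)}(x)=\prod_{l<m}F(x^{p^l})$ is supported on $C$. Since $\sigma$ is conjugate to $\sigma^{-1}$,
$$\Tr(\sigma\Phi^m,B)=\Tr(\sigma^{-1}\Phi^m,B)=\sum_{u\in C}F^{(m)}_{(q\sigma-1)u}.$$
Suppose $u\in M$ and $(q\sigma-1)u\in C$. If $a$ is the order of $\sigma$, then
$$(q^a-1)u=\sum_{l=0}^{a-1}(q\sigma)^l(q\sigma-1)u\in C,$$
so $u\in C$. The sum may therefore be extended over all $u\in M$. Let $\Gamma$ be the group of $\overline K$-valued characters of the finite group $M/(q\sigma-1)M$. By orthogonality,
$$\#\Gamma\cdot\Tr(\sigma\Phi^m,B)=\sum_{\xi\in\Gamma}F^{(m)}(\xi).$$

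An element of $\Gamma$ is a matrix $(\xi_{ij})$ with nonzero entries such that $\xi_{i\sigma(j)}^q=\xi_{ij}$ and all columns have the same product $\eta$. Then $\eta^q=\eta$, so $\eta$ is the Teichm\"uller lift of some $y\in\F_q^\ast$. In a cycle of length $\mu$, one column is an arbitrary $n$-tuple of $(q^\mu-1)$-th roots of unity with product $\eta$, and the others are its $q^l$-th powers for $0<l<\mu$. By (7), we get
$$\sum_{\xi\in\Gamma}F^{(m)}(\xi)=\sum_{y\in\F_q^\ast}\psi_q(cy)\prod_\mu\Kl_n(\F_{q^\mu},y).$$
By (9), we have $\#\Gamma=-\det(1-q\sigma,M)\prod_\mu(-1)^{n-1}$. The lemma now follows from (1).

\bigskip
Let $B(s)$ be the span of the monomials of weight $s$. For a finite-dimensional representation $W$ of $\Sk$ over $K$, put
$$\Delta_W(T)=\det\bigl(1-T\Phi,(B\otimes W)^{\Sk}\bigr),\qquad h_W(s)=\dim(B(s)\otimes W)^{\Sk}.$$

\bigskip
\noindent{\bf Lemma 2.2.} The entire function $\Delta_W(T)$ has slope series $\sum_{s\in\Z_{\geq0}}h_W(s)z^s$.

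\bigskip
\noindent{\bf Proof.} Choose an $\Sk$-stable lattice $W_0$ in $W$, and let $B_0(s)$ be the unit ball of $B(s)$. The module $(B_0(s)\otimes W_0)^{\Sk}$ is saturated in $B_0(s)\otimes W_0$. So ${\cal O}$-bases of these modules, for all $s$, together form an orthonormal basis of $(B\otimes W)^{\Sk}$. By (8), the rows of weight $s$ of $\Phi$ in this basis are divisible by $p^s$. Expanding $\Delta_W(T)=\sum a_mT^m$ in principal minors, we see that its Newton polygon lies on or above the polygon having slope $s$ with multiplicity $h_W(s)$. Hence for every real $r$,
$$\sum_\beta\max(r-\ord\beta,0)=\max_m(mr-\ord a_m)\leq\sum_sh_W(s)\max(r-s,0),\eqno(10)$$
where $\beta$ runs over the reciprocal zeros of $\Delta_W$. The lemma is equivalent to equality in (10) for all $r$.

First let $W$ be the regular representation, so that $\Delta_W(T)=\det(1-T\Phi,B)$ and $h_W(s)=\dim B(s)$. We test the vertices by leading minors, as in [W1]. Fix $s$, and let $m$ be the number of $u\in C$ with $w(u)\leq s$. By Proposition 1.1 and (8), the principal minor of $\Phi$ indexed by these $u$ has valuation exactly $\sum_{w(u)\leq s}w(u)$. Every other principal minor of size $m$ has larger valuation, by the divisibility of the rows. So the Newton polygon passes through every vertex of its lower bound, and the two coincide.

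Both sides of (10) are additive in $W$, and every irreducible representation is a direct summand of the regular one. So equality holds for all irreducible $W$, and hence for all $W$.

\bigskip
Let $W_\lambda$ be the irreducible representation of $\Sk$ attached to $\lambda$, and $\chi_\lambda$ its character. The formula of Frobenius ([M] I.7) says that
$$s_\lambda(X_0,\ldots,X_{n-1})=\frac1{k!}\sum_{\sigma\in\Sk}\chi_\lambda(\sigma)\prod_\mu(X_0^\mu+\cdots+X_{n-1}^\mu).\eqno(11)$$
Put $V_i=W_\lambda\otimes\bigwedge^i(M\otimes K)$. Multiply the identity of Lemma 2.1 by $\chi_\lambda(\sigma)/k!$ and sum over $\sigma$. Since $\frac1{k!}\sum\sigma$ is the projector onto the invariants, we obtain
$$\sum_{y\in\F_q^\ast}\psi_q(cy)s_\lambda(\alpha_0,\ldots,\alpha_{n-1})=-\sum_i(-q)^i\,\Tr\bigl(\Phi^m,(B\otimes V_i)^{\Sk}\bigr).$$
Therefore
$$P_c(\lambda,T)=\prod_i\Delta_{V_i}(p^iT)^{(-1)^i}.$$
By Lemma 2.2, the slope series of $P_c(\lambda,T)$ is
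$$\sum_i(-z)^i\sum_sh_{V_i}(s)z^s=\frac1{k!}\sum_\sigma\chi_\lambda(\sigma)\det(1-z\sigma,M)\sum_{u\in C,\;\sigma u=u}z^{w(u)}.$$
An element written as in (3) is fixed by $\sigma$ if and only if the columns of $(b_{ij})$ are constant along each cycle. So
$$\sum_{u\in C,\;\sigma u=u}z^{w(u)}=\frac1{1-z^e}\prod_\mu\frac{1-z^{n\mu}}{(1-z^\mu)^n}.$$
By (9) and (11), the slope series equals
$$\frac{1-z}{1-z^e}\cdot\frac1{k!}\sum_\sigma\chi_\lambda(\sigma)\prod_\mu\frac{1-z^{n\mu}}{1-z^\mu}=\frac{1-z}{1-z^e}\,s_\lambda(1,z,\ldots,z^{n-1}).$$

It remains to show that $P_c(\lambda,T)$ is a polynomial. By Grothendieck's trace formula, it is enough that $S_\lambda(\Kl_n)\otimes{\cal L}_\psi(cy)$ have no nonzero geometric coinvariants. By [K] 11.1, the geometric monodromy group of $\Kl_n$ is ${\rm SL}_n$ if $pn$ is odd, and ${\rm Sp}_n$ if $n$ is even. In case (I) it thus contains a scalar $\zeta$ of order $p$, which acts on $S_\lambda$ by $\zeta^k\neq1$. In case (II), we use that all breaks of $\Kl_n$ at $\infty$ equal $1/n<1$ ([K] 4.1.1 and 1.11). All breaks of the twisted sheaf at $\infty$ then equal $1$. In either case there are no coinvariants, and Theorem 0.4 is proved.

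\bigskip
\bigskip
\centerline{\bf 3. The Unit Root $L$-functions}
\bigskip

For $\kappa\in\Z_p^n$, let $Z_c(\kappa,T)$ be the series obtained from (2) on replacing $\rho^\kappa$ by
$$\rho^\kappa\prod_{0\leq i<j<n}(1-\alpha_j/\alpha_i)^{-1}.$$
This is the character of a Verma module, evaluated at Frobenius. For $\nu\in\Z^n$ put $\langle\nu\rangle=\sum i\nu_i$, so that $\alpha^\nu=q^{\langle\nu\rangle}\rho^\nu$. Put $\delta=(n-1,\ldots,1,0)$.

\bigskip
\noindent{\bf Proposition 3.1.} Under the hypotheses of Theorem 0.2 (with $c=0$, $e=n$) or of Theorem 0.3 (with $e=1$), the function $Z_c(\kappa,T)$ is entire, with slope series
$$H(z)=\frac{1-z}{1-z^e}\prod_{0\leq i<j<n}\frac1{1-z^{j-i}}.$$

\bigskip
\noindent{\bf Proof.} For each $r\geq1$, choose a partition $\lambda=\lambda(r)$ with
$$\lambda_i\equiv\kappa_i\pmod{p^r}\quad(0\leq i<n),\qquad\lambda_i-\lambda_{i+1}\geq r\quad(0\leq i<n-1).$$
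Since $|\lambda|\equiv|\kappa|\pmod p$, Theorem 0.4 applies to $\lambda$. Put $Q_r(T)=P_c(\lambda,p^{-\langle\lambda\rangle}T)$. For fixed $q$ and $y$, Weyl's character formula gives
$$q^{-\langle\lambda\rangle}s_\lambda(\alpha)=\prod_{i<j}(1-\alpha_j/\alpha_i)^{-1}\sum_{\pi\in\mathfrak S_n}{\rm sgn}(\pi)\,q^{-\langle\lambda\rangle}\alpha^{\pi(\lambda+\delta)-\delta}.$$
The term $\pi=1$ of the sum is $\rho^\lambda$. It tends to $\rho^\kappa$ as $r\to\infty$, because the $\rho_i$ are principal units. Consecutive entries of $\lambda+\delta$ decrease by more than $r$. So for $\pi\neq1$ we have $\langle\pi(\lambda+\delta)\rangle-\langle\lambda+\delta\rangle>r$, and the other terms tend to $0$. Thus $\log Q_r(T)$ tends to $\log Z_c(\kappa,T)$ coefficient by coefficient, and hence $Q_r(T)$ tends to $Z_c(\kappa,T)$ in the same sense.

By Theorem 0.4 and the product formula for $s_\lambda(1,z,\ldots,z^{n-1})$ ([M] I.3, Example 1), the polynomial $Q_r$ has slope series
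$$\frac{1-z}{1-z^e}\prod_{i<j}\frac{1-z^{\lambda_i-\lambda_j+j-i}}{1-z^{j-i}}\equiv H(z)\pmod{z^{r+1}}.$$
The coefficients of $H(z)$ are non-negative integers, and infinitely many are nonzero. Let $\Pi$ be the convex polygon starting at the origin in which slope $s$ has multiplicity equal to the coefficient of $z^s$ in $H(z)$. The Newton polygon of $Q_r$ agrees with $\Pi$ along all sides of slope $\leq r$.

Fix $m$. For all large $r$, the coefficient of $T^m$ in $Q_r$ has valuation $\geq\Pi(m)$, with equality if $(m,\Pi(m))$ is a vertex. Both properties pass to the limit. So $Z_c(\kappa,T)$ has Newton polygon $\Pi$. It is entire because the slopes of $\Pi$ tend to infinity.

\bigskip
The Vandermonde identity reads
$$\prod_{i<j}(1-X_j/X_i)=\sum_{\pi\in\mathfrak S_n}{\rm sgn}(\pi)X^{\pi\delta-\delta}.\eqno(12)$$
Taking $X_i=\alpha_i$, we get
$$\rho^\kappa=\sum_\pi{\rm sgn}(\pi)\,q^{\langle\pi\delta-\delta\rangle}\rho^{\kappa+\pi\delta-\delta}\prod_{i<j}(1-\alpha_j/\alpha_i)^{-1},$$
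and hence
$$L_c(\kappa,T)=\prod_{\pi\in\mathfrak S_n}Z_c\bigl(\kappa+\pi\delta-\delta,\;p^{\langle\pi\delta-\delta\rangle}T\bigr)^{{\rm sgn}(\pi)}.\eqno(13)$$
We have $|\kappa+\pi\delta-\delta|=|\kappa|$, so Proposition 3.1 applies to every factor. Moreover, $\langle\pi\delta-\delta\rangle$ is a non-negative integer. Therefore $L_c(\kappa,T)$ is meromorphic, and each of its zeros and poles has a non-negative integral slope. Taking $X_i=z^i$ in (12), we find that its slope series is
$$H(z)\sum_\pi{\rm sgn}(\pi)z^{\langle\pi\delta-\delta\rangle}=H(z)\prod_{i<j}(1-z^{j-i})=\frac{1-z}{1-z^e}.$$
For $e=n$ this is $\sum_{a\geq0}(z^{an}-z^{an+1})$, which proves Theorem 0.2. For $e=1$ it is $1$, which proves the first assertion of Theorem 0.3.

Finally let $n=2$ and $c\neq0$. Then $H(z)=1/(1-z)$, and (13) becomes
$$L_c(\kappa,T)=\frac{Z_c((\kappa_0,\kappa_1),T)}{Z_c((\kappa_0-1,\kappa_1+1),pT)}.$$
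The numerator and the denominator have coefficients in $K$, and each side of their Newton polygons has horizontal length one. So their zeros are simple and lie in $K$. This finishes the proof of Theorem 0.3.

\bigskip
\bigskip
\centerline{\bf 4. Explicit Formulas}
\bigskip

Let $n$ be a power of $p$, and let $p\nmid k$. Taking $\lambda=(k,0,\ldots,0)$ in Theorem 0.4, we see that the $L$-function of ${\rm Sym}^k\Kl_n$ has slope series
$$\frac{(1-z^{k+1})(1-z^{k+2})\cdots(1-z^{k+n-1})}{(1-z^2)(1-z^3)\cdots(1-z^n)}.\eqno(14)$$
For $n$ prime to $p$, Haessig and Sperber [HS] obtain the same expression as a lower bound for the Newton polygon, provided no sum of $k$ $n$-th roots of unity vanishes in $\overline\F_p$.

For example, if $p=n=3$ and $k=4$, the slopes are $0,2,3,4,6$. This agrees with a direct computation. Writing $\omega=\psi(1)$, we have $\Kl_3(\F_3,1)=1+3\omega^2$. The trace on ${\rm Sym}^4$ is $37+36\omega+75\omega^2$ at $y=1$, and its conjugate at $y=-1$. So the five reciprocal zeros add up to $37$. Three of them are the trivial ones $1,9,81$ of [FW3]. The other two have sum $-54$, which has valuation $3$.

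Next let $\kappa\in\Z_p^\ast$. The $L$-function of the infinite symmetric power ${\rm Sym}^{\infty,\kappa}\Kl_n$, studied in [H1] and [WY], is the coefficientwise limit of the $L$-functions of ${\rm Sym}^k\Kl_n$ as $k\to\infty$ in ${\bf R}$ and $k\to\kappa$ in $\Z_p$. Applying the last paragraph of the proof of Proposition 3.1 to (14), we see that it is entire, with slope series
$$\frac1{(1-z^2)(1-z^3)\cdots(1-z^n)}.$$
Thus its number of zeros of slope $s$ is the number of partitions of $s$ into parts from $\{2,\ldots,n\}$, independently of $\kappa$. For $n=p=2$ we recover the slopes $0,2,4,\ldots$ found in [H2].

\bigskip
\noindent{\bf References}

\medskip
\noindent[AS1] A. Adolphson and S. Sperber, {\it Exponential sums and Newton polyhedra: cohomology and estimates}, Ann. Math., 130 (1989), 367--406.

\medskip
\noindent[AS2] A. Adolphson and S. Sperber, {\it Hyperkloosterman sums revisited}, J. Number Theory, 243 (2023), 328--351.

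\medskip
\noindent[ASZ] A. Adolphson, S. Sperber and H. Zhang, {\it Maximal unipotent monodromy and $p$-adic eigenvalue formulas}, arXiv:2611.05886.

\medskip
\noindent[FSY] J. Fres\'an, C. Sabbah and J.-D. Yu, {\it Hodge theory of Kloosterman connections}, Duke Math. J., 171 (2022), 1649--1747.

\medskip
\noindent[FW1] L. Fu and D. Wan, {\it $L$-functions for symmetric products of Kloosterman sums}, J. Reine Angew. Math., 589 (2005), 79--103.

\medskip
\noindent[FW2] L. Fu and D. Wan, {\it $L$-functions of symmetric products of the Kloosterman sheaf over ${\bf Z}$}, Math. Ann., 342 (2008), 387--404.

\medskip
\noindent[FW3] L. Fu and D. Wan, {\it Trivial factors for $L$-functions of symmetric products of Kloosterman sheaves}, Finite Fields Appl., 14 (2008), 549--570.

\medskip
\noindent[H1] C. D. Haessig, {\it $L$-functions of symmetric powers of Kloosterman sums (unit root $L$-functions and $p$-adic estimates)}, Math. Ann., 369 (2017), 17--47.

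\medskip
\noindent[H2] C. D. Haessig, {\it Kloosterman sums and Hecke polynomials in characteristics $2$ and $3$}, arXiv:2012.00570.

\medskip
\noindent[HS] C. D. Haessig and S. Sperber, {\it Symmetric power $L$-functions of the hyper-Kloosterman family}, arXiv:2402.13051.

\medskip
\noindent[K] N. Katz, {\it Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Ann. Math. Studies, 116, Princeton University Press (1988).

\medskip
\noindent[LW] R. Liu and D. Wan, {\it Artin conjecture for $p$-adic Galois representations of function fields}, arXiv:1601.00267.

\medskip
\noindent[M] I. G. Macdonald, {\it Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press (1995).

\medskip
\noindent[Se] J.-P. Serre, {\it Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IHES, 12 (1962), 69--85.

\medskip
\noindent[SGA $4\frac12$] P. Deligne et al., {\it Cohomologie \'Etale}, Lecture Notes in Math., 569, Springer-Verlag (1977).

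\medskip
\noindent[Sp] S. Sperber, {\it Congruence properties of the hyperkloosterman sum}, Compositio Math., 40 (1980), 3--33.

\medskip
\noindent[W1] D. Wan, {\it Newton polygons of zeta functions and $L$ functions}, Ann. Math., 137 (1993), 249--293.

\medskip
\noindent[W2] D. Wan, {\it Dwork's conjecture on unit root zeta functions}, Ann. Math., 150 (1999), 867--927.

\medskip
\noindent[WY] B. Wei and L. Yang, {\it Infinite symmetric power $L$-functions of the hyper-Kloosterman family}, arXiv:2512.02388.

\medskip
\noindent[YZ] L. Yang and H. Zhang, {\it Unit roots of the unit root $L$-functions of Kloosterman family}, arXiv:2302.06328.

\end{document}
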